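# Land Collateral, Money, and Growth: A One-Equation Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hirano and Stiglitz (2025) show that easier borrowing against land slows long-run growth, that easier borrowing against capital speeds it up, and that the effect of money growth depends on which asset is the better collateral. Their argument differentiates closed-form solutions and covers small land rents. This paper reduces the balanced growth path to one monotone equation, from which existence, uniqueness, and all three effects follow without solving a quadratic. The two collateral results turn out to hold for land rents of any size. For money growth we obtain an exact formula, which also corrects the original statement when the two assets are equally pledgeable.

## Section 1. Introduction

### Section 1.1. Motivation

What follows a credit boom depends on who borrows. Müller and Verner (2024) find that lending to construction and real estate precedes slower growth, while lending to manufacturing does not. Hirano and Stiglitz (2025), henceforth HS, explain this in an endogenous growth model where entrepreneurs can pledge a fraction $\theta$ of the return on capital and a fraction $\theta^x$ of the return on land.

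Their main result is contained in their Propositions 1–3. When the share $\epsilon$ of land rents in output is small, there is a unique balanced growth path. Growth and the interest rate fall with $\theta^x$ and rise with $\theta$, and the value of land relative to output rises with both. The effect of money growth on economic growth has the sign of $\theta-\theta^x$.

Each policy change moves leverage, the down-payment on land, and the land price at once, and these effects conflict. HS determine the net effect by solving the model at $\epsilon=0$ and differentiating the solution. For $\epsilon>0$ their solution is the root of a long quadratic, and the signs are carried over from the limit.

### Section 1.2. The purpose of this paper

We give a shorter proof, based on one observation. Entrepreneurs divide their wages between two down-payments *in proportion to the payoffs that they cannot pledge*. When the unpledgeable payoff of land is taken as the unknown, this observation becomes a single monotone equation, (7) below. We draw three conclusions from it.

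First, the equation has at most one positive root, which gives the balanced growth path for $\epsilon=0$ and $\epsilon>0$ alike.

Second, each policy parameter enters only one of its coefficients, so one differentiation gives every comparative static. The collateral results need no restriction on $\epsilon$.

Third, the effect of money growth has an exact expression. It confirms the sign rule of HS whenever $\theta\neq\theta^x$. When $\theta=\theta^x>0$, their rule gives zero, but the true effect is positive for $\epsilon>0$ and vanishes only in the limit.

We take the model and its assumptions from HS and use none of their results.

## Section 2. The model: balanced growth with credit, money, and land

### 2.1 The environment

A unit mass of agents is born at each date. They earn the wage $w_t$ when young and maximize consumption when old. There is one unit of land. Firms produce $k^\alpha(aK_tl)^\rho(aK_tx)^\epsilon$ from capital, labor, and land, where $K_t$ is aggregate capital, $\alpha,\rho>0$, $\epsilon\ge0$, and $\alpha+\rho+\epsilon=1$. With $A\equiv a^{1-\alpha}$ and depreciation rate $\delta\in[0,1]$, output, the wage, the land rent, and the gross return on capital are

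(1) $\quad Y_t=AK_t,\qquad w_t=\rho Y_t,\qquad D_t=\epsilon Y_t,\qquad R^c=\alpha A+1-\delta.$

When $\epsilon$ varies, $\alpha$ and $A$ are held fixed.

Let $P_t$ and $Q_t$ be the prices of land and money in goods, and let $R^x_t\equiv(P_{t+1}+D_{t+1})/P_t$. A fraction $\eta\in(0,1)$ of the young are entrepreneurs. Each chooses capital, land, and money $k,x,m\geq0$ and borrowing $b$, subject to

(2a) $\quad k+P_tx+Q_tm=w_t+b,\qquad c=R^ck+R^x_tP_tx+Q_{t+1}m-(1+r_t)b,$

(2b) $\quad (1+r_t)b\le\theta R^ck+\theta^xR^x_tP_tx,$

where $\theta,\theta^x\in[0,1)$.[1] The other agents are savers, who can only lend or hold money, so that $1+r_t=Q_{t+1}/Q_t$. The money stock $M_t$ grows at rate $\mu>0$, and new money goes to old savers as a lump sum. In equilibrium agents optimize and markets clear. In particular, the wages of the young buy all assets:

(3) $\quad Q_tM_t=w_t-K_{t+1}-P_t.$

A *balanced growth path* is an equilibrium with $Q_t>0$ in which $\phi\equiv P_t/Y_t>0$, $1+g\equiv K_{t+1}/K_t>0$, and $r$ are constant. On such a path (3) makes $Q_tM_t/Y_t$ constant. Hence

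(4) $\quad 1+g=(1+\mu)(1+r),\qquad R^x\phi=(1+g)(\phi+\epsilon),$

where the second equation is the definition of $R^x$.

[1] HS allow the closed interval, but their requirement $\theta R^c<1+r<R^c$ and their Assumption 1 exclude the value 1.

### 2.2 The behavior of entrepreneurs

By (4), $R^x\ge1+g>1+r$, so borrowing to buy land is profitable. Entrepreneurs therefore spend their whole wage on down-payments. Since both assets are held, a unit of down-payment must earn the same leveraged return $\lambda>1+r$ in each (Appendix A1):

(5) $\quad 1-\dfrac{\theta R^c}{1+r}=\dfrac{(1-\theta)R^c}{\lambda},\qquad 1-\dfrac{\theta^xR^x}{1+r}=\dfrac{(1-\theta^x)R^x}{\lambda}.$

Each equation says that a down-payment equals the unpledgeable payoff discounted at $\lambda$.

### 2.3 Steady state

Define

$$\kappa\equiv\frac{(1-\theta)R^c}{A},\qquad z\equiv(1-\theta^x)(\phi+\epsilon),\qquad v\equiv\frac{1+g}{\lambda}.$$

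Here $\kappa$ and $z$ are the unpledgeable payoffs of capital and land relative to output. Note that $\kappa$ is a parameter.

Multiply the equations in (5) by $K_{t+1}/Y_t=(1+g)/A$ and $P_t/Y_t=\phi$ respectively, and use (4). This gives the two aggregate down-payments relative to output:

(6a) $\quad \dfrac{1+g}{A}-(1+\mu)\dfrac{\theta R^c}{A}=v\kappa,$

(6b) $\quad \phi-(1+\mu)\theta^x(\phi+\epsilon)=vz.$

Together they exhaust the wages of entrepreneurs:

(6c) $\quad v(\kappa+z)=\eta\rho.$

The left-hand side of (6b) equals $hz-\epsilon$, where

$$h\equiv\frac{1-\theta^x(1+\mu)}{1-\theta^x}=1-\frac{\mu\theta^x}{1-\theta^x}.$$

So (6b) says $v=h-\epsilon/z$, while (6c) says $v=\eta\rho/(\kappa+z)$. Equating the two,

(7) $\quad\boxed{\ \dfrac{\eta\rho}{\kappa+z}+\dfrac{\epsilon}{z}=h.\ }$

A root $z>0$ determines $v=\eta\rho/(\kappa+z)$, with $0<v\le h\le1$. The remaining variables follow from (6a), (4), and the definition of $z$:

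(8) $\quad 1+g=R^c\big[\theta(1+\mu)+(1-\theta)v\big],\qquad 1+r=\dfrac{1+g}{1+\mu},\qquad \phi=\dfrac{z}{1-\theta^x}-\epsilon.$

By (3), money has positive value exactly when

(9) $\quad \dfrac{1+g}{A}+\phi<\rho.$

Conversely, any positive root of (7) that satisfies (9) yields a balanced growth path (Appendix A2).

### 2.4 Existence of equilibrium

HS impose two assumptions.

**Assumption 1.** $\theta^x(1+\mu)<1$.

**Assumption 2.** $A(1-\alpha)+\dfrac{R^c(\theta^x-\theta)(1+\mu)}{1-\theta^x}>\dfrac{\eta(1-\alpha)A}{1-\theta^x(1+\mu)}>\dfrac{R^c(1-\theta)}{1-\theta^x}$.

Assumption 1 says $h>0$. The left-hand side of (7) has a strictly negative derivative in $z$ and tends to zero as $z\to\infty$. If $\epsilon>0$, it tends to infinity as $z\to0$, so there is exactly one positive root.

If $\epsilon=0$, the root is $z_0=\eta(1-\alpha)/h-\kappa$, with $v=h$. The right inequality in Assumption 2 says $z_0>0$. Substituting into (8) gives

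$$\frac{1+g}{A}+\phi=\frac{\eta(1-\alpha)}{1-\theta^x(1+\mu)}-\frac{R^c(\theta^x-\theta)(1+\mu)}{A(1-\theta^x)},$$

so the left inequality in Assumption 2 is (9).

By the implicit function theorem, a positive root is a smooth function of all the parameters, including at $\epsilon=0$. The strict inequality (9) therefore survives small changes in $\epsilon$, $\theta$, $\theta^x$, and $\mu$. We have proved the following.

**Proposition 1 Existence and uniqueness of the balanced growth path**

*For every $\epsilon\ge0$ there is at most one balanced growth path. It exists if and only if (7) has a positive root satisfying (9), and it is then given by (8). Under Assumptions 1 and 2, it exists for $\epsilon=0$ and for all sufficiently small $\epsilon>0$.*

### 2.5 Comparative steady state analysis

The policy parameters enter (7) only through $\kappa$ and $h$. Put $p\equiv\eta\rho/(\kappa+z)^2>0$ and $q\equiv\epsilon/z^2\ge0$. Differentiating the two expressions for $v$ gives $dv=-p\,(d\kappa+dz)=dh+q\,dz$. Hence

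(10) $\quad dz=-\dfrac{dh+p\,d\kappa}{p+q},\qquad dv=\dfrac{p\,(dh-q\,d\kappa)}{p+q}.$

***Land collateral.*** A rise in $\theta^x$ leaves $\kappa$ unchanged, and $dh/d\theta^x=-\mu/(1-\theta^x)^2<0$. By (10), $dz/d\theta^x>0$ and $dv/d\theta^x<0$. By (8), $\phi$ rises while $g$ and $r$ fall.

***Capital collateral.*** A rise in $\theta$ leaves $h$ unchanged, and $d\kappa/d\theta=-R^c/A<0$. By (10), $dz/d\theta>0$ and $dv/d\theta\ge0$. By (8), $\phi$ rises. Since $v\le1$,

$$\frac{d(1+g)}{d\theta}=R^c\Big[(1+\mu-v)+(1-\theta)\frac{dv}{d\theta}\Big]>0,$$

and $r$ rises with $g$.

**Proposition 2 Collateral values and long-run growth**

*On every balanced growth path, whatever the value of $\epsilon$,*

*(2-i)* $\quad\dfrac{d(1+g)}{d\theta^x}<0,\qquad\dfrac{d\phi}{d\theta^x}>0,\qquad\dfrac{d(1+r)}{d\theta^x}<0;$

*(2-ii)* $\quad\dfrac{d(1+g)}{d\theta}>0,\qquad\dfrac{d\phi}{d\theta}>0,\qquad\dfrac{d(1+r)}{d\theta}>0.$

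That is, crowding out always wins when land becomes more pledgeable. The land price rises so much that even its unpledgeable payoff $z$ increases, and land absorbs a larger share $z/(\kappa+z)$ of entrepreneurs' wages.

***Money growth.*** A rise in $\mu$ leaves $\kappa$ unchanged, and $dh/d\mu=-\theta^x/(1-\theta^x)$. By (10), $dz/d\mu\ge0$, strictly if $\theta^x>0$, and

$$\frac{dv}{d\mu}=-\frac{\theta^x}{(1-\theta^x)(1+\omega)}\le0,\qquad\text{where }\ \omega\equiv\frac qp=\frac{\epsilon}{\eta\rho}\Big(1+\frac\kappa z\Big)^2.$$

Therefore $1+r=R^c[\theta+(1-\theta)v/(1+\mu)]$ falls. Also, (8) gives

(11) $\quad\dfrac{d(1+g)}{d\mu}=R^c\Big[\theta+(1-\theta)\dfrac{dv}{d\mu}\Big]=R^c\,\dfrac{\theta-\theta^x+\theta(1-\theta^x)\,\omega}{(1-\theta^x)(1+\omega)}.$

Under Assumptions 1 and 2, $z\to z_0>0$ as $\epsilon\to0$, so $\omega\to0$. The next Proposition can now be read from (11).

**Proposition 3 Monetary policy and long-run growth**

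*On every balanced growth path, $d(1+r)/d\mu<0$ and $d\phi/d\mu\ge0$, the latter strictly if $\theta^x>0$. Moreover:*

*(3-i) If $\theta>\theta^x$, then $d(1+g)/d\mu>0$, whatever the value of $\epsilon$.*

*(3-ii) If $\theta<\theta^x$ and Assumptions 1 and 2 hold, then $d(1+g)/d\mu<0$ for all sufficiently small $\epsilon\ge0$.*

*(3-iii) If $\theta=\theta^x$, then $d(1+g)/d\mu=R^c\theta\omega/(1+\omega)$. This is zero if $\epsilon=0$ or $\theta=0$, and positive otherwise.*

That is, when land rents are small and land is the better collateral, the effect described by Tobin (1965) is reversed. Dividing (11) by $d(1+r)/d\mu<0$ expresses the same result in terms of the interest rate, as in Lemma 1 of HS.

Finally, the terms subtracted in (6a) and (6b) are the loans against the two assets. Total credit $B_t$ therefore satisfies

$$\frac{B_t}{Y_t}=(1+\mu)\Big[\frac{\theta R^c}{A}+\theta^x(\phi+\epsilon)\Big].$$

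Combining this with the signs of the derivatives of $\phi$ gives the Corollary of HS for all $\epsilon$.

**Corollary** *The ratios $P_t/Y_t$, $(Y_t+P_t)/Y_t$, $B_t/Y_t$, and (for $\epsilon>0$) $P_t/D_t$ are strictly increasing in $\theta$ and in $\theta^x$. They are nondecreasing in $\mu$, and strictly increasing in $\mu$ if $\theta^x>0$.*[2]

[2] The qualification is needed. If $\theta^x=0$, then $h=1$ and $\phi$ does not depend on $\mu$.

## Section 3. Discussions

### Discussion 1. Equal collateral values

Part (3-iii) is the one case in which our conclusion differs from Propositions 1–3 of HS, so we check it separately. If $\theta=\theta^x>0$, then (5) forces $R^x=R^c$, and (4) gives $1+g=R^c\phi/(\phi+\epsilon)$. Money growth raises $\phi$, so it raises $g$ whenever $\epsilon>0$.

For an example, take

$$\alpha=\tfrac14,\quad \epsilon=\tfrac1{20},\quad \eta=\tfrac27,\quad A=10,\quad \delta=\mu=1,\quad \theta=\theta^x=\tfrac15.$$

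Assumption 1 holds, and Assumption 2 reads $\frac{15}2>\frac{25}7>\frac52$. We have $\kappa=\eta\rho=\frac15$ and $h=\frac34$, so $z=\frac15$. Then $1+g=2$ and $\phi=\frac15$, and (9) reads $\frac25<\frac7{10}$. Here $\omega=1$ and $d(1+g)/d\mu=\frac14$.

By continuity, this derivative stays positive when $\theta^x$ is slightly above $\theta$. The restriction on $\epsilon$ in (3-ii) therefore cannot be dropped.

### Discussion 2. An exogenous interest rate

Hirano and Stiglitz (2024) study a small open economy and find numerically that the effect of $\theta^x$ on growth changes sign when land rents are large. Equation (7) shows why this does not conflict with (2-i).

In their economy $r$ is given, so the first equation of (5) fixes $\lambda$ independently of $\theta^x$. With $\rho$ and $\epsilon$ denoting wages and rents relative to $AK_t$, equations (6a)–(6c) hold with $(1+g)/(1+r)$ in place of $1+\mu$. Equation (7) becomes

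$$v+\frac\epsilon z+\frac{\theta^x}{1-\theta^x}\cdot\frac{g-r}{1+r}=1,\qquad v=\frac{\eta\rho}{\kappa+z},\qquad 1+g=\lambda v.$$

The left-hand side is again decreasing in $z$, and its partial derivative in $\theta^x$ has the sign of $g-r$. So $dz/d\theta^x$ has the sign of $g-r$, and $d(1+g)/d\theta^x$ has the opposite sign. The reversal occurs exactly when $g<r$. In the monetary economy, $\mu>0$ and (4) rule this out.

### Discussion 3. Related literature

The model, the equalization of leveraged returns in (5), and Propositions 1–3 for small $\epsilon$ (apart from the correction in (3-iii)) are due to HS. Clearing denominators in (7) recovers their quadratic. Our contribution is to derive that condition directly in a monotone form, which makes solving it unnecessary.

The closest earlier argument is in Appendix O2 of HS. There, under a different borrowing constraint that does not involve the interest rate, they take $(1-\theta^x)\phi$ as the unknown and sign the shifts of a quadratic for all $\epsilon$. Our variable $z$ is a close relative of theirs, and it allows a monotonicity argument in their main model. For the open economy, Hirano and Stiglitz (2024) already note that the effect of $\theta$ on growth is positive for every $\epsilon$.

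Describing a constrained purchase by its down-payment follows Kiyotaki and Moore (1997). Splitting a payoff into pledgeable and unpledgeable parts is familiar from Holmström and Tirole (1997). That an unproductive store of value can slow endogenous growth is shown by Grossman and Yanagawa (1993).

## Section 4. Conclusion

The balanced growth path of the Hirano–Stiglitz economy is governed by one decreasing function of the unpledgeable payoff of land. Capital collateral shifts that function, while land collateral and money growth shift the level it must reach. This proves their main result and shows that small land rents play no part in the signs of the collateral effects. Small rents are needed only to guarantee, under Assumption 2, that money is valued, and to sign the effect of money growth when land is the better collateral.

## Appendix

### A1. The portfolio of an entrepreneur

Let $\sigma\equiv1-\theta R^c/(1+r)$ and $\sigma^x\equiv1-\theta^xR^x/(1+r)$ be the down-payment ratios. Let $n\equiv w_t-\sigma k-\sigma^xP_tx$ be the part of the wage left after down-payments. Eliminate $b$ and use $Q_{t+1}=(1+r)Q_t$. Then (2b) becomes $Q_tm\le n$, and

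$$c=(1-\theta)R^ck+(1-\theta^x)R^xP_tx+(1+r)n.$$

If $\sigma\le0$ or $\sigma^x\le0$, consumption is unbounded, so both are positive in equilibrium. The entrepreneur thus divides $w_t$ among three uses with constant returns

$$\frac{(1-\theta)R^c}{\sigma},\qquad\frac{(1-\theta^x)R^x}{\sigma^x},\qquad1+r.$$

The second exceeds the third, because $(1-\theta^x)R^x-(1+r)\sigma^x=R^x-(1+r)>0$. Hence $n=m=0$. Both assets can be held in the aggregate only if the first two returns have a common value $\lambda$, which is (5).

Conversely, if (5) holds with $\lambda>1+r$, every portfolio with $n=m=0$ is optimal. ∎

### A2. From a root to an equilibrium

Let $z>0$ solve (7). Define $v=\eta\rho/(\kappa+z)$, define $g,r,\phi$ by (8), and set $\lambda=(1+g)/v$. Then (6a)–(6c) hold and $1+g>0$. By (6b),

$$\phi=vz+\frac{(1+\mu)\theta^xz}{1-\theta^x}>0.$$

Since $v\le1<1+\mu$, we have $\lambda>1+r$.

Set $K_t=(1+g)^tK_0$ and $P_t=\phi AK_t$, and define $Q_t$ by (3). If (9) holds, then $Q_t>0$ and $Q_{t+1}/Q_t=1+r$, so savers are willing both to lend and to hold money.

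Equations (6a) and (6b) give back (5). By (6c), the wages of entrepreneurs exactly cover the down-payments on $K_{t+1}$ and on all the land. Sharing these assets equally among them is optimal by Appendix A1. They borrow $K_{t+1}+P_t-\eta w_t$, which by (3) leaves savers holding exactly $Q_tM_t$.

Finally, debts cancel among the old, who consume $R^cK_t+P_t+D_t+Q_tM_t$ in total. By (1) and (3) this equals $Y_t+(1-\delta)K_t-K_{t+1}$, so the goods market clears. ∎
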